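# Closed-form contributions of appearance and disappearance data to the measurement of the largest leptonic mixing angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of T2HK and DUNE find that appearance samples lead the test of maximal mixing for $0.50<\sin^2\theta_{23}<0.54$, and that the CP phase and the mass ordering matter little. We solve this problem in closed form for any flux, detector response and symmetric matter profile, using a Gaussian $\chi^2$ with linear systematics. Up to a small, explicitly bounded remainder, the worst-case sensitivity over the CP phase depends on three numbers: a linear error $\sigma_1$, a quadratic error $\sigma_2$ and an offset $t\simeq\tan^2\theta_{13}$. Appearance beats disappearance exactly on an interval centred at $\sin^2\theta_{23}=\frac12+t$. The $n\sigma$ allowed region has no separate octant clone, for any true $\theta_{23}$, if and only if $n\le 3\sqrt3\,\sigma_2/(2\sigma_1^2)$. The octant-blind range has length between $n\sigma_1-t$ and $2n\sigma_1$, and both limits are sharp. At the oscillation maximum, an unknown ordering shifts $\sin^2\theta_{23}$ by at most about $0.01$, and T2HK nearly attains this bound. Two published single-channel inputs reproduce the simulated joint reach and extend it to $5\sigma$.

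## I. Introduction to leptonic mixing and the $\theta_{23}$ problem

Three-flavor neutrino oscillations depend on two mass-squared splittings, three mixing angles and a phase $\delta$. The angle $\theta_{23}$ lies close to $\pi/4$. Whether it differs from that value, and in which direction, is a test of flavor symmetries and a main goal of T2HK and DUNE.

Quyen, Cao and Hong Van [1] simulated the appearance and disappearance samples of these experiments separately. They reached three conclusions:

- Appearance is the better probe of maximal mixing for $\sin^2\theta_{23}$ between 0.50 and about 0.54.
- The two experiments together resolve the octant at $3\sigma$ over 64% of the range $[0.40,0.62]$ with appearance alone, and over 73% with all samples.
- The result depends little on $\delta$ or on the mass ordering.

Related simulations are in Refs. [2,3].

Several analytical ingredients are known. The dependence on $\theta_{23}$ and $\delta$ factorizes in any matter profile [4]. A nonzero $\theta_{13}$ displaces the symmetry point of the survival probability [5]. Coloma, Minakata and Parke [6] used a $\chi^2$ in one effective disappearance amplitude to illustrate the merging of the two octant solutions, and compared the channels by simulation. Minakata and Parke [7] solved the appearance problem at a single energy with known ordering. Most recently, Han et al. [8] bounded the distance between appearance spectra from below by projecting out the two $\delta$-dependent directions.

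This work solves the joint fit globally in $\theta_{23}$. It replaces the conclusions of Ref. [1] with necessary and sufficient conditions and sharp bounds that apply to any experimental configuration. To our knowledge Results 1–5 are new, apart from the lower inequality of Result 1, which extends that of Ref. [8], and the vacuum value of $t$, which follows from Ref. [5].

We perform no simulation. Numerical examples use the values adopted in Ref. [1]: $\sin^2\theta_{12}=0.303$, $\sin^2\theta_{13}=0.02203$ and $\epsilon\equiv\Delta m^2_{21}/|\Delta m^2_{31}|=0.0295$.

Section II derives the probabilities, and Section III reduces an experiment to three numbers. Section IV gives the sensitivities and applies them to T2HK and DUNE. Section V concludes.

## II. Contributions from the oscillation channels to the $\theta_{23}$ dependence

Define

$$
\xi=\sin^2\theta_{23}-\tfrac12,\qquad y=\sin2\theta_{23}\cos\delta,\qquad z=\sin2\theta_{23}\sin\delta .
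$$

The matter potential $V$ commutes with the 2–3 rotation $R_{23}$ and with $\Gamma=\mathrm{diag}(1,1,e^{i\delta})$. The evolution matrix is therefore $S=R_{23}\Gamma\tilde S\,\Gamma^\dagger R_{23}^T$, where $\tilde S$ is generated by a real symmetric Hamiltonian that contains neither $\theta_{23}$ nor $\delta$ [4].

We take the density to be symmetric about the midpoint of the path, which includes constant density. Transposition reverses the path ordering, so $\tilde S^T=\tilde S$. The amplitudes are then

$$
S_{\mu\mu}=m+\xi f+y\tilde S_{23},\qquad
S_{e\mu}=\cos\theta_{23}\,\tilde S_{12}+\sin\theta_{23}\,e^{-i\delta}\tilde S_{13},
\tag{1}
$$

with $m=(\tilde S_{22}+\tilde S_{33})/2$ and $f=\tilde S_{33}-\tilde S_{22}$. Let

$$
K=|\tilde S_{13}|^2-|\tilde S_{12}|^2,\qquad D=|f|^2,\qquad I=\tilde S_{12}^*\tilde S_{13}.
$$

The second and third columns of $\tilde S$ have equal norm, so $2\,\mathrm{Re}(m^*f)=|\tilde S_{33}|^2-|\tilde S_{22}|^2=-K$. They are also orthogonal, so $2\,\mathrm{Re}(m^*\tilde S_{23})=-\mathrm{Re}\,I$. Squaring Eq. (1) gives the exact probabilities

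$$
P_{\mu\mu}=|m|^2-K\xi-y\,\mathrm{Re}\,I+D\xi^2+2\xi y\,\mathrm{Re}(f^*\tilde S_{23})+y^2|\tilde S_{23}|^2,
\tag{2}
$$

$$
P_{\mu e}=\tfrac12\left(|\tilde S_{12}|^2+|\tilde S_{13}|^2\right)+K\xi+y\,\mathrm{Re}\,I+z\,\mathrm{Im}\,I .
\tag{3}
$$

For antineutrinos, $V\to-V$ and $\delta\to-\delta$.

Unitarity thus makes the linear terms in $\xi$ equal and opposite in the two channels. For $\cos\delta=0$, the survival probability returns to its maximal-mixing value at $\xi=K/D$. This point lies in the higher octant whenever the atmospheric amplitude $|\tilde S_{13}|$ exceeds the solar amplitude $|\tilde S_{12}|$, for either ordering and either beam polarity.

In vacuum with $\epsilon\to0$, one has $K=\sin^22\theta_{13}\sin^2\Delta$ and $D=4\cos^4\theta_{13}\sin^2\Delta$, where $\Delta=\Delta m^2_{31}L/4E$. Hence

$$
K/D=\tan^2\theta_{13}=0.0225\quad\text{at every energy.}
\tag{4}
$$

For numerical examples and for Result 5, we use the standard second-order amplitudes at $|\Delta|=\pi/2$ [7]. With $A=2EV/|\Delta m^2_{31}|<1$,

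$$
a=\epsilon\cos\theta_{13}\sin2\theta_{12}\frac{\sin(\pi A/2)}{A},\qquad
b=\sin2\theta_{13}\frac{\cos(\pi A/2)}{1-A},\qquad
\bar b=\sin2\theta_{13}\frac{\cos(\pi A/2)}{1+A}.
\tag{5}
$$

Here $|\tilde S_{12}|=a$. In normal ordering, $|\tilde S_{13}|$ equals $b$ for neutrinos and $\bar b$ for antineutrinos. The values of $(a,b,\bar b)$ are $(0.0421,\,0.3081,\,0.2787)$ for T2HK ($A=0.05$) and $(0.0413,\,0.3541,\,0.2264)$ for DUNE ($A=0.22$).

## III. Accelerator-based experiments reduced to three numbers

Expected event counts are linear in the probabilities, whatever the flux, cross sections, efficiencies and energy smearing. Collect all bins of all samples into one vector $N$. Equations (2) and (3) give

$$
N(\xi,\delta)=N_0+\xi\,k+\xi^2q+u\cos\delta+v\sin\delta+\mathcal E,
\tag{6}
$$

$$
\mathcal E=(\sin2\theta_{23}-1)(u\cos\delta+v\sin\delta)+\xi y\,g+y^2h .
$$

The constant vectors $k,q,u,v,g,h$ are the coefficients of $\xi,\xi^2,y,z,\xi y,y^2$ folded with the experimental response. Backgrounds from the other oscillation channels have the same form.

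We use the Gaussian statistic $\chi^2=\|N-N'\|^2$, with inner product $\langle X,Y\rangle=X^TC^{-1}Y$ and a fixed covariance matrix $C$. Systematic errors and the remaining oscillation parameters enter $C$ as linear pulls [9]. The ordering is fixed until Section IV D.

As in Ref. [1], the data are set to their expected values, and "$n\sigma$" means $\Delta\chi^2=n^2$. Exact frequentist coverage is a separate question [10].

**The remainder.** By the triangle inequality, dropping $\mathcal E$ changes $\sqrt{\Delta\chi^2}$ between $\xi$ and $\xi'$ by at most $e(\xi)+e(\xi')$, where

$$
e(\xi)=\Big(1-\sqrt{1-4\xi^2}\Big)\sqrt{\|u\|^2+\|v\|^2}+|\xi|\,\|g\|+\|h\| .
\tag{7}
$$

This bound is uniform in the phases, so it survives minimization over them.

To see its size, take the vacuum maximum and $|\xi|=0.04$. The first and last terms of $\mathcal E$ each change a probability by about $4\times10^{-5}$ at most, against a signal $K|\xi|\simeq3.4\times10^{-3}$. To first order in $\epsilon$, the middle term has the vacuum shape $\Delta\sin2\Delta$ of a shift in $\Delta m^2_{31}$. Results 1–4 are exact for Eq. (6) without $\mathcal E$, and Eq. (7) bounds the resulting error in any significance.

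**The CP phase.** Let $(\xi,\delta)$ be the true values and $(\xi',\delta')$ the test values. With

$$
T=(\xi-\xi')\,[\,k+(\xi+\xi')q\,],
$$

the statistic minimized over the test phase is

$$
\Delta\chi^2=\min_{\delta'}\big\|T+(\cos\delta-\cos\delta')u+(\sin\delta-\sin\delta')v\big\|^2 .
\tag{8}
$$

Let $\Pi$ be the orthogonal projection that removes $u$ and $v$, and set $Q_{\max}=\|T\|^2$ and $Q_{\min}=\|\Pi T\|^2$. Let $\sigma_\delta^{-2}$ be the smaller eigenvalue of the Gram matrix of $u$ and $v$. Thus $\sigma_\delta$ is the largest error on $(\cos\delta,\sin\delta)$ at fixed $\theta_{23}$.

**Result 1.** *For every true $\delta$, $Q_{\min}\le\Delta\chi^2\le Q_{\max}$. The upper value is attained for some $\delta$. If $\sqrt{Q_{\max}}\le2/\sigma_\delta$, every value in the interval is attained. The sensitivity is independent of the true $\delta$ for all $\xi,\xi'$ if and only if $k$ and $q$ are both orthogonal to $u$ and $v$.*

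The proof is in Appendix B. The condition is mild: it holds up to $6\sigma$ when $\sigma_\delta\le1/3$. In that case $Q_{\min}$ is exactly the sensitivity at the least favorable CP phase.

**The three numbers.** Define

$$
\sigma_2=\frac1{\|q\|},\qquad t=-\frac{\langle k,q\rangle}{\|q\|^2},\qquad \sigma_1=\frac1{\|k+tq\|}.
\tag{9}
$$

If $q=0$, set $\sigma_2=\infty$ and $\sigma_1=1/\|k\|$. Since $k+tq$ is orthogonal to $q$, $Q_{\max}$ equals

$$
\boxed{\;Q(\xi,\xi')=(\xi-\xi')^2\left[\frac{(\xi+\xi'-t)^2}{\sigma_2^2}+\frac1{\sigma_1^2}\right].\;}
\tag{10}
$$

$Q_{\min}$ has the same form, with $\Pi k$ and $\Pi q$ in Eq. (9). Results 2–4 apply to either function, so they cover both a known phase and the worst unknown phase.

For independent data sets $j$, adding Eq. (10) and completing the square gives

$$
\frac1{\sigma_2^2}=\sum_j\frac1{\sigma_{2j}^2},\qquad
t=\sigma_2^2\sum_j\frac{t_j}{\sigma_{2j}^2},\qquad
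\frac1{\sigma_1^2}=\sum_j\left[\frac1{\sigma_{1j}^2}+\frac{(t_j-t)^2}{\sigma_{2j}^2}\right].
\tag{11}
$$

When the data sets share nuisance parameters, Eq. (9) is applied to the joint vectors instead.

## IV. Analytical results for the $\theta_{23}$ precision contributions

Following Ref. [1], we consider two tests. Maximal mixing is tested with $\Delta\chi_1^2=Q(\xi,0)$. The wrong octant is tested with $\Delta\chi_2^2=\min_{\xi\xi'\le0}Q(\xi,\xi')$. We treat $\xi$ and $\xi'$ as real variables, since the physical limits $\pm\frac12$ are far from the values of interest.

### A. Which sample excludes maximal mixing

A pure appearance sample has $q=0$ by Eq. (3), and we call its linear error $\sigma_a$. For a disappearance sample, write $(\sigma_1,\sigma_2)=(\sigma_r,\sigma_d)$. Comparing $\xi^2/\sigma_a^2$ with Eq. (10) at $\xi'=0$ gives the following.

**Result 2.** *For $\xi\ne0$, appearance excludes maximal mixing more strongly than disappearance if and only if $\sigma_a<\sigma_r$ and*

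$$
\left|\sin^2\theta_{23}-\tfrac12-t\right|<\sigma_d\sqrt{\sigma_a^{-2}-\sigma_r^{-2}},
\tag{12}
$$

*where $t$ is the offset of the disappearance sample.*

In the limit of Eq. (4), $k=-q\tan^2\theta_{13}$. The centre of the window is then $0.5225$, and $\sigma_r=\infty$, for every flux, detector and covariance matrix. The simulated windows, 0.50–0.54 for T2HK and 0.50–0.55 for DUNE [1], agree with this centre.

The lower edge at 0.50 is not universal. It occurs only when $\sigma_a^{-2}=t^2/\sigma_d^2+\sigma_r^{-2}$, that is, when the two samples measure the common slope $K$ equally well. The upper edge is then $\frac12+2t=0.545$. A better appearance sample extends the window into the lower octant.

Equation (4) also shows that beam width alone gives disappearance no power to separate $\xi$ from its mirror value $t-\xi$. That requires $K/D$ to vary, through the solar term or through matter [11]. At the DUNE dip, $D\simeq(\sqrt{1-a^2}+\sqrt{1-b^2})^2$, with $b\to\bar b$ for antineutrinos. This gives $K/D\simeq0.033$ for neutrinos and $0.013$ for antineutrinos. By the last term of Eq. (11), the two polarities together carry octant information even at a single energy.

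### B. When the octant degeneracy disappears

Take $\sigma_1$ and $\sigma_2$ finite, and set

$$
p=\xi-\frac t2,\qquad p'=\xi'-\frac t2,\qquad w=\frac{\sigma_2}{\sigma_1},\qquad r=\sqrt{p^2-2w^2}.
$$

**Result 3.** *The function $Q(\xi,\cdot)$ has a second local minimum, the clone, if and only if $|p|>\sqrt2\,w$. The clone lies at $p'=-\mathrm{sgn}(p)\,(|p|+r)/2$ and has height*

$$
Q_{\rm cl}=\frac{(3|p|+r)^3\,(|p|-r)}{16\,\sigma_2^2}.
\tag{13}
$$

*If the clone exists and lies in the wrong octant, then $\Delta\chi_2^2=\min(\Delta\chi_1^2,Q_{\rm cl})$. Otherwise $\Delta\chi_2^2=\Delta\chi_1^2$.*

*The allowed region $\{\xi':Q<n^2\}$ is a single interval for every true $\xi$ if and only if*

$$
\boxed{\;n\le n_*=\frac{3\sqrt3}{2}\,\frac{\sigma_2}{\sigma_1^2}.\;}
\tag{14}
$$

*In that case, the wrong octant is excluded at $n\sigma$ exactly when maximal mixing is.*

*Proof.* Equation (10) reads $\sigma_2^2Q=(p^2-p'^2)^2+w^2(p-p')^2$. It is unchanged when $p$ and $p'$ both change sign, so take $p\ge0$. Then

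$$
\sigma_2^2\,\frac{\partial Q}{\partial p'}=-2(p-p')\,(2p'^2+2pp'+w^2).
$$

The last factor changes sign if and only if $p>\sqrt2\,w$. The stationary points are then $-(p+r)/2<-(p-r)/2<p$. In this order they are a minimum, a maximum and the true minimum.

At the first of them, $p-p'=(3p+r)/2$. Using $w^2=(p^2-r^2)/2$, one also finds $(p+p')^2+w^2=(p-r)(3p+r)/4$. This proves Eq. (13). On the wrong-octant half-line, the minimum of $Q$ is either at the end point $\xi'=0$ or at the clone, which gives $\Delta\chi_2^2$.

Because the clone is a stationary point,

$$
\sigma_2^2\,\frac{dQ_{\rm cl}}{dp}=2(p-p')\,[\,2p(p+p')+w^2\,].
$$

This is positive, since $p+p'=(p-r)/2>0$. As $p$ increases from $\sqrt2\,w$, the height $Q_{\rm cl}$ therefore rises from $27w^4/(4\sigma_2^2)=n_*^2$. It grows without bound because $Q_{\rm cl}\ge p^2/\sigma_1^2$.

A second component of the allowed region must contain a local minimum below $n^2$, which is impossible for $n\le n_*$. For $n>n_*$, take the value of $p$ at which $Q_{\rm cl}=n^2$. The intervening maximum exceeds $n^2$ there, so a slightly smaller $p$ gives two components.

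Finally, an interval that contains both $\xi$ and a wrong-octant value also contains $0$. This proves the last statement. ∎

Equation (14) needs no scan over true values. It also explains why Ref. [1] finds the same joint reach for its two different tests.

### C. Sharp limits on the octant-blind range

Let $\ell_n$ be the total length of the set of true $\sin^2\theta_{23}$ for which $\Delta\chi_2^2<n^2$.

**Result 4.** *For $t\ge0$ and any $\sigma_2$,*

$$
\max(n\sigma_1-t,\,0)\le\ell_n\le2n\sigma_1 .
\tag{15}
$$

*At fixed $\sigma_1$ and $t$, the upper limit is approached as $\sigma_2\to\infty$ and the lower limit as $\sigma_2\to0$.*

*Proof.* For a wrong-octant $\xi'$, $Q\ge(\xi-\xi')^2/\sigma_1^2\ge\xi^2/\sigma_1^2$. This gives the upper bound. It is sharp because $Q(\xi,0)\to\xi^2/\sigma_1^2$ as $\sigma_2\to\infty$.

If $\xi<0$ or $\xi>t$, the mirror value $\xi'=t-\xi$ lies in the wrong octant and has $Q=(2\xi-t)^2/\sigma_1^2$. The blind set therefore contains

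$$
B=\{\xi:|2\xi-t|<n\sigma_1\}\setminus[0,t],
$$

whose length is the lower bound.

The blind sets shrink monotonically as $\sigma_2\to0$. Suppose that $\xi\ne0$ belongs to all of them. Then there are wrong-octant values $\xi'_j$ with $|\xi-\xi_j'|<n\sigma_1$ and $(\xi-\xi'_j)(\xi+\xi'_j-t)\to0$. Since $|\xi-\xi'_j|\ge|\xi|$, it follows that $\xi'_j\to t-\xi$. So $|2\xi-t|\le n\sigma_1$ and $\xi\notin(0,t)$. Such values lie in $B$ apart from finitely many end points, which proves sharpness. ∎

There is thus a threshold at $\sigma_1=t/n$. At or below it, improving $\sigma_2$ eventually resolves the octant for almost every $\theta_{23}$, even with a fixed appearance normalization error. Above it, no improvement of $\sigma_2$ alone can do so. At $3\sigma$ the threshold is $\sigma_1=0.0075$, a 1.5% measurement of $\sin^2\theta_{23}$.

### D. Unknown mass ordering

The ordering and octant degeneracies are known to decouple at first order in the matter effect [12]. Degenerate solutions for $\theta_{13}$ and $\delta$ are catalogued in Ref. [13]. For $\theta_{23}$, the residual effect obeys a sharp bound that needs no expansion in $A$.

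**Result 5.** *Use the amplitudes (5), with $b\bar b>a^2$. Suppose that two parameter sets, with arbitrary phases and orderings, give the same neutrino and antineutrino appearance probabilities at $|\Delta|=\pi/2$. Then their values $x_<\le x_>$ of $\sin^2\theta_{23}$ satisfy*

$$
x_>-x_<\le(1-x_<)\,\frac{a^2}{b\bar b}.
\tag{16}
$$

*Equality is attained when $b-\bar b=a\sqrt{(1-x_>)/x_>}$.*

The proof is in Appendix A. For $0\le A\le0.22$, $a^2/b\bar b\simeq0.021$, so the bound near maximal mixing is about $0.010$.

T2HK reaches 92% of this bound. Normal ordering with $\sin^2\theta_{23}=0.5095$ and $\delta=\pi/2$ gives $(P_{\mu e},\bar P_{\mu e})=(0.0363,\,0.0522)$. So does inverted ordering with exactly maximal mixing and $\sin\delta=0.296$. The independence from the ordering argued in Ref. [1] therefore holds at the T2HK peak only to about $0.01$, which exceeds the threshold precision found above. At the DUNE peak, no such pair with opposite orderings exists in the allowed range.

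### E. Application to T2HK and DUNE

We fix the errors from two single-channel results of the joint simulation in Ref. [1], which uses a 1% prior on $\sin^2\theta_{13}$. For this estimate we take $t=0.0225$ and $\sigma_r=\infty$. We also treat the two channels as independent and describe the simulated phase by a single function $Q$.

1. The appearance-only blind interval at $3\sigma$ is $[0.46,0.54]$. This gives $\sigma_1=0.04/3=0.0133$.
2. Disappearance alone excludes maximal mixing over 68% of the range, leaving a blind length $\ell=0.0704$. The edges solve $\xi(\xi-t)=3\sigma_2$, so $\ell^2=t^2+12\sigma_2$ and $\sigma_2=3.7\times10^{-4}$.

Hence $w=0.0278$ and $n_*=5.4$. For $n\le n_*$, the edges of the joint blind interval solve $\xi^2[(\xi-t)^2+w^2]=n^2\sigma_2^2$. There is one root of each sign, because the left side increases with $|\xi|$ when $t^2<8w^2$.

**Table I.** Joint T2HK and DUNE sensitivity in $\sin^2\theta_{23}$. Percentages are the resolved fraction of $[0.40,0.62]$. No combined-channel result was used as input.

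| Quantity | Closed form | Simulation [1] |
|---|---|---|
| Window where appearance leads | 0.495–0.550 | 0.50–0.54 (T2HK), 0.50–0.55 (DUNE) |
| Maximal mixing, $3\sigma$ blind interval | 0.479–0.536 (74%) | 73% |
| Wrong octant, $3\sigma$ blind interval | 0.479–0.536 (74%) | 73% |
| Both tests, $5\sigma$ blind interval | 0.469–0.549 (64%) | not quoted |
| No separate clone for any $\theta_{23}$ | up to $5.4\sigma$ | not quoted |
| Ceiling on the $3\sigma$ octant reach at this $\sigma_1$ | 92% | not quoted |

Adding disappearance moves the lower edge from 0.46 to 0.479, but the upper edge only from 0.54 to 0.536. This reproduces the asymmetric gain seen in Ref. [1].

The entries inherit the rounding of the inputs, and $n_*$ is the most sensitive to it. Varying the half-width 0.04 and the length 0.07 by $\pm0.005$ gives $n_*$ between 3.6 and 8.1. The absence of a separate clone at $3\sigma$ holds throughout this range. For a full detector model, Eq. (9) gives the three numbers directly.

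## V. Conclusion

Within a Gaussian analysis with linear systematics, and up to the remainder (7), the $\theta_{23}$ sensitivity at the best and worst CP phase is given by the three-parameter function (10). This yields the exact window in which appearance leads, a necessary and sufficient condition for the octant clone to disappear, and sharp limits on the octant-blind range. The weak dependence on $\delta$ and on the ordering seen in simulations becomes an orthogonality criterion and a sharp bound.

The results do not raise the $3\sigma$ reach of the configuration simulated in Ref. [1]. They derive that reach from single-channel information, extend it to any significance and any configuration, and determine the precision needed to close the remaining blind range.

## Appendix A: Mass-ordering degeneracy in the appearance probabilities

Let $x=\sin^2\theta_{23}$ and $d=b-\bar b\ge0$. At $|\Delta|=\pi/2$, normal ordering gives

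$$
P=xb^2+(1-x)a^2-zab,\qquad \bar P=x\bar b^2+(1-x)a^2+za\bar b .
$$

Inverted ordering, with parameters $(x',z')$, gives the same expressions with $b\leftrightarrow\bar b$. Eliminating the phases as in Ref. [7],

$$
\frac{\bar bP+b\bar P}{b+\bar b}=a^2+x(b\bar b-a^2),\qquad
\frac{bP+\bar b\bar P}{b+\bar b}=a^2+x'(b\bar b-a^2).
$$

Within one ordering, the two probabilities therefore fix $\sin^2\theta_{23}$. For opposite orderings, subtraction gives

$$
(x-x')(b\bar b-a^2)=d\lambda,\qquad
\lambda\equiv\frac{\bar P-P}{b+\bar b}=za-xd=z'a+x'd .
\tag{A1}
$$

Since $z\le2\sqrt{x(1-x)}$,

$$
d\lambda\le2ad\sqrt{x(1-x)}-xd^2=(1-x)a^2-\big(a\sqrt{1-x}-d\sqrt x\big)^2 .
\tag{A2}
$$

In the same way, $z'\ge-2\sqrt{x'(1-x')}$ gives $-d\lambda\le(1-x')a^2$. Whichever of $x$ and $x'$ is larger, we obtain

$$
(x_>-x_<)(b\bar b-a^2)\le(1-x_>)a^2,
$$

which rearranges to Eq. (16).

Equality holds for $\sin\delta=1$ and $d=a\sqrt{(1-x)/x}$. The partner then has $z'=(x-x')d/a$, which is small and hence physical near maximal mixing.

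For T2HK with $x'=\frac12$ and $\sin\delta=1$, Eq. (A1) gives $x-x'=0.0095$ and $z'=0.296$. The bound in this case is $0.0103$.

Any pair with opposite orderings must also satisfy $(x+x')d=(z-z')a\le2a$. For DUNE this requires $x+x'\le0.65$, which is outside the allowed range.

## Appendix B: The CP phase and the balance of neutrino and antineutrino samples

We first prove Result 1. Write $\hat n=(\cos\delta,\sin\delta)$, $\alpha=\hat n-\hat n'$ and $\gamma=(\langle T,u\rangle,\langle T,v\rangle)$. The quantity minimized in Eq. (8) is

$$
F(\alpha)=\|T\|^2+2\gamma\cdot\alpha+\|\alpha_1u+\alpha_2v\|^2 .
$$

Choosing $\alpha=0$ gives the upper bound $Q_{\max}$. Minimizing over all $\alpha\in\mathbb R^2$ gives the lower bound $Q_{\min}$.

Take the true $\hat n$ parallel to $\gamma$. Then $\gamma\cdot\alpha=|\gamma|(1-\hat n\cdot\hat n')\ge0$ for every test phase, so $\Delta\chi^2=Q_{\max}$.

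At the unconstrained minimum, $\alpha_1u+\alpha_2v=-(1-\Pi)T$, so $|\alpha|/\sigma_\delta\le\|T\|$. Under the stated condition, $|\alpha|\le2$. Every such vector is a chord $\hat n-\hat n'$ of the unit circle, so $Q_{\min}$ is attained. Continuity in $\delta$ gives all intermediate values.

If $\gamma=0$, then $\Delta\chi^2=Q_{\max}$ for every $\delta$. If $\gamma\ne0$, a short chord along $-\gamma$ gives $F<Q_{\max}$, so the sensitivity varies with $\delta$. Finally, $\gamma$ vanishes for all $\xi,\xi'$ exactly when $k$ and $q$ are orthogonal to $u$ and $v$. ∎

As an example, consider one appearance count per polarity at the peak, with expectations $MP$ and $\bar M\bar P$ and statistical errors only. To leading order in $a/b$,

$$
k=(Mb^2,\ \bar M\bar b^2),\qquad u=0,\qquad v=a\,(-Mb,\ \bar M\bar b),\qquad C=x\,\mathrm{diag}(Mb^2,\ \bar M\bar b^2).
$$

Therefore

$$
\frac{Q_{\min}}{Q_{\max}}=1-\frac{\langle k,v\rangle^2}{\|k\|^2\|v\|^2}
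=1-\frac{(Mb-\bar M\bar b)^2}{(M+\bar M)(Mb^2+\bar M\bar b^2)} .
\tag{B1}
$$

At this order, the unknown phase costs nothing exactly when $Mb=\bar M\bar b$. This is the condition that the summed *event count* be independent of $\delta$, and it differs from the same condition on the summed probability.

The ratio is 0.998 for the T2HK amplitudes with $M=\bar M$, and 0.74 for the DUNE amplitudes with $M=2\bar M$. It vanishes for a single polarity. Equation (B1) quantifies the case for balanced running made in Ref. [14].
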